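\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Ev}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Zp}{Z^{\rm per}}
\newcommand{\Zt}{Z^{\rm tw}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\begin{center}
{\Large\bf Exact solution of the critical antiferromagnetic\\[4pt]
Potts model on non-bipartite tori}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The square-lattice $Q$-state Potts model is studied on its antiferromagnetic critical manifold, where the cluster weights have both signs. By combining operator product identities with polynomial interpolation, the partition function of every non-bipartite torus is expressed exactly through the periodic and antiperiodic homogeneous six-vertex models with $\Delta=Q/2-1$. This identity proves Baxter's 1982 formula for the free energy, for all real $0<Q<4$ and all anisotropies, with the thermodynamic limit taken along diagonal strips of odd width and odd length. The same formula is shown to give the growth rate of the largest eigenvalue of the row-to-row transfer matrix of odd width. No assumption on analyticity or on the location of Bethe roots is made.

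\vspace{0.6cm}
\noindent{\it PACS:} 05.50.+q, 02.30.Ik, 75.10.Hk

\noindent{\it Keywords}: Lattice Integrable Models; Potts Model; Six-Vertex Model
\end{abstract}

\section{Introduction}

The Potts model connects the theory of phase transitions with graph colourings and conformal field theory \cite{Wu,Book}. On a finite square lattice its partition function is \cite{FK}
\begin{equation}
Z=\sum_A Q^{k(A)}v^A,\qquad v^A=v_1^{|A_1|}v_2^{|A_2|}. \label{Z}
\end{equation}
Here $A$ runs over the sets of edges, $A_1$ and $A_2$ are its horizontal and vertical parts, and $k(A)$ is the number of clusters, isolated sites included. This expression makes sense for any $Q$, and it can be rewritten as a staggered six-vertex model \cite{TL,BKW}. On the ferromagnetic critical manifold $v_1v_2=Q$ the staggering disappears and the weights are positive. The free energy is then that of Lieb and Sutherland \cite{Lieb,Suth}, for which a complete proof is available \cite{DKKMT}.

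In 1982 Baxter \cite{Bax82} treated a second solvable case, the antiferromagnetic critical manifold
\begin{equation}
(v_1+2)(v_2+2)=4-Q, \label{AF}
\end{equation}
and obtained its free energy under analyticity assumptions. The model has since been analysed by the Bethe ansatz, starting from a conjectured ground state, and by numerical diagonalization \cite{Sal,JS,IJS}. It has attracted much attention because its continuum limit appears to be non-compact and related to the black hole sigma model \cite{IJS12,BKKL}. A proof of Baxter's formula meets two obstacles. For negative $v_1,v_2$ the terms of (\ref{Z}) have both signs, so the Perron--Frobenius theorem does not identify the leading eigenvalue of the transfer matrix. Moreover, a leading eigenvalue may cancel from $Z$ \cite{JS}. To our knowledge, within $0<Q<4$ the formula has been established only for $Q=1$, for the Ising model $Q=2$ \cite{Ons}, and at the three-colouring point $Q=3$, $v_1=v_2=-1$ \cite{Lieb}.

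In this paper we solve the model on every non-bipartite torus, for every $Q$. It was observed in \cite{JS,IJS} that the staggered chain has a $\Z_2$ symmetry, and that symmetric sets of Bethe roots obey the equations of a homogeneous XXZ chain. A difference between even and odd widths was also found in \cite{JS}. On a non-bipartite torus the $\Z_2$ generator appears inside the trace. We show that such a trace is \emph{equal} to a trace for the homogeneous chain, and this leads to the exact formula (\ref{main}). The proof uses the product identities at the inhomogeneous points \cite{CYSW,Nic}, in the manner of the interpolation argument of \cite{MN}. It needs no reference state, which matters because one term of (\ref{main}) has no $U(1)$ symmetry. Since the homogeneous model has positive weights, we can then prove Baxter's formula for all $0<Q<4$, in the forms (\ref{lim1}) and (\ref{lim2}). Bipartite tori and free boundaries are not covered by the method.

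The plan is the following. Section 2 collects the properties of two $R$-matrices, and section 3 defines the corresponding chains. In section 4 we derive their functional relations and the trace identity. Section 5 gives the exact partition function, and section 6 its thermodynamic limit. Section 7 concludes. Appendices A--C contain the remaining proofs, and Appendix D some checks on small tori.

\section{$R$-matrices and their properties}

Subscripts indicate the tensor factors on which an operator acts, and $P$ is the permutation operator. Let $\psi=\sum\psi_{ij}|ij\rangle\in V\otimes V$ be a vector such that the square of the matrix $(\psi_{ij})$ is the identity. Put $E=\psi\psi^t$ and $\beta=\psi^t\psi=2\cos\gamma$, where $\sin2\gamma\neq0$. Then $E$ is a Temperley--Lieb generator with loop weight $\beta$. We use the Temperley--Lieb $R$-matrix on $V\otimes V$,
\begin{equation}
R(u)=P\check R(u),\qquad \check R(u)=1-\frac{\sin u}{\sin(u+\gamma)}\,E,
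\end{equation}
and the six-vertex $R$-matrix on $\Cb^2\otimes\Cb^2$ with doubled parameters,
\begin{equation}
\bar R(u)=\begin{pmatrix}1&0&0&0\\0&\bar b&\bar c&0\\0&\bar c&\bar b&0\\0&0&0&1\end{pmatrix},\qquad
\bar b=\frac{\sin2u}{\sin2(u+\gamma)},\quad \bar c=\frac{\sin2\gamma}{\sin2(u+\gamma)}.
\end{equation}
Both have period $\pi$, and both have the standard properties \cite{Book}
\begin{align}
\text{Yang--Baxter equation:}\quad&R_{12}(u-v)R_{13}(u)R_{23}(v)=R_{23}(v)R_{13}(u)R_{12}(u-v),\label{YBE}\\
\text{regularity and unitarity:}\quad&R_{12}(0)=P_{12},\qquad R_{12}(u)R_{21}(-u)=1.\label{unit}
\end{align}
At $u=-\gamma$ their residues are $\sin\gamma\;\Pi$ and $-\frac12\sin2\gamma\;\bar\Pi$, where $\Pi=PE$ and $\bar\Pi=1-P$ have rank one. We have $\tr_1\Pi_{12}=\tr_1\bar\Pi_{12}=1$ and the fusion relations (see Appendix A.1)
\begin{equation}
\begin{aligned}
R_{23}(u)R_{13}(u-\gamma)\Pi_{12}&=\frac{\sin(\gamma-u)}{\sin u}\,\Pi_{12},\\
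\bar R_{23}(u)\bar R_{13}(u-\gamma)\bar\Pi_{12}&=\frac{\sin2(u-\gamma)}{\sin2u}\,\bar\Pi_{12}.
\end{aligned}\label{fus}
\end{equation}

We need two realizations. Each comes with twist matrices $K,Y$ on $V$, twist matrices $\bar K,\bar Y$ on $\Cb^2$, and a sign $\varepsilon$.

\medskip\noindent{\it Case I.} Here $V=\Cb^2$, $\psi=e^{i\gamma/2}|{+-}\rangle+e^{-i\gamma/2}|{-+}\rangle$ and, for arbitrary $x,y\neq0$,
\begin{equation}
K=\bar K={\rm diag}(x,x^{-1}),\qquad Y={\rm diag}(y,y^{-1}),\qquad \bar Y=Y^2,\qquad\varepsilon=1.
\end{equation}
{\it Case II.} Here $V=\Cb^2\otimes\Cb^n$ with $n\ge2$, and $\psi=\sum_j|jj\rangle$, so that $\beta=2n$ and $\gamma$ is imaginary. With the same sign in $K$ and $\bar K$,
\begin{equation}
K=\pm\sigma^x\otimes1,\quad Y=i\sigma^y\otimes1,\quad \bar K=\pm i\sigma^x,\quad\bar Y=-1,\quad\varepsilon=-1.
\end{equation}
In both cases $K\otimes K$ and $Y\otimes Y$ fix $\psi$ and $\psi^t$, and hence commute with $R(u)$. Likewise $\bar K\otimes\bar K$ and $\bar Y\otimes\bar Y$ commute with $\bar R(u)$. Furthermore
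\begin{equation}
YK=\varepsilon KY,\quad \sigma^z\bar K\sigma^z=\varepsilon\bar K,\quad \det\bar K=1,\quad \tr K=\tr\bar K,\quad(\tr Y)^2-2=\tr\bar Y. \label{tw}
\end{equation}
Each of the two families of twists is closed under $(K,\bar K)\to(Y^2K,\bar Y\bar K)$.

\section{Integrable staggered chain}

The staggered chain has the $2L$ sites $1,1',\dots,L,L'$, with inhomogeneous parameters $\theta_j$ and $\theta_{j'}=\theta_j+\pi/2$. We compare it with a six-vertex chain on the $L$ sites $1,\dots,L$. The transfer matrices are
\begin{align}
t(u)&=\tr_0\{K_0R_{0L'}(u-\theta_{L'})R_{0L}(u-\theta_L)\cdots R_{01'}(u-\theta_{1'})R_{01}(u-\theta_1)\},\\
\bar t(u)&=\tr_0\{\bar K_0\bar R_{0L}(u-\theta_L)\cdots\bar R_{01}(u-\theta_1)\}.
\end{align}
By (\ref{YBE}), each of them forms a commuting family. The $\Z_2$ generator of \cite{JS,IJS} is
\begin{equation}
\cC=\prod_{j=1}^L\check R_{jj'}(\pi/2)=\prod_{j=1}^L\Big(1-\frac{E_{jj'}}{\cos\gamma}\Big).
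\end{equation}
By (\ref{YBE}), its $j$-th factor interchanges the parameters $\theta_j$ and $\theta_{j'}$. Since $R$ has period $\pi$, this gives
\begin{equation}
\cC\,t(u)=t(u+\pi/2)\,\cC,\qquad \cC^2=1. \label{Ct}
\end{equation}
The objects to be compared are the two functionals
\begin{equation}
\varphi(O)=\Tr\{Y^{\otimes2L}\,\cC\,O\},\qquad\bar\varphi(\bar O)=\Tr\{\bar Y^{\otimes L}\,\bar O\}.
\end{equation}

\section{Functional relations of the transfer matrices}

In this section the $\theta_j$ are generic: $\theta_j-\theta_k\notin\{0,\pm\gamma\}+\frac\pi2\Z$ for $j\ne k$. Put
\[
z=e^{2iu},\qquad \phi(u)=z^L\prod_{j=1}^L\sin2(u-\theta_j+\gamma).
\]
Then $\phi$ is an even polynomial in $z$ of degree $2L$, while $\phi(u)t(u)$ and $\phi(u)\bar t(u)$ are operator polynomials in $z$ of degree at most $2L$. The shift $u\to u+\pi/2$ changes the sign of $z$.

From (\ref{tw}) we get $Y^{\otimes2L}t(u)=\varepsilon\,t(u)Y^{\otimes2L}$. We combine this with (\ref{Ct}) and the cyclicity of the trace. For the second chain we use $\bar R_{0j}(u+\pi/2)=\sigma_0^z\bar R_{0j}(u)\sigma_0^z$. It follows that
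\begin{equation}
\varphi\big(t(u+\pi/2)O\big)=\varepsilon\,\varphi\big(t(u)O\big),\qquad\bar t(u+\pi/2)=\varepsilon\,\bar t(u), \label{par}
\end{equation}
whenever $O$ is a product of transfer matrices.

\subsection{Special points and asymptotic behavior}

The two chains obey the same operator product identities, namely
\begin{equation}
t(\theta_j)\Res_{u=\theta_j-\gamma}t(u)=\rho_j\times{\rm id},\qquad
\bar t(\theta_j)\Res_{u=\theta_j-\gamma}\bar t(u)=\rho_j\times{\rm id}, \label{prod}
\end{equation}
for $j=1,\dots,L$, where
\[
\rho_j=-\frac12\sin2\gamma\prod_{k\neq j}\frac{\sin2(\theta_j-\theta_k-\gamma)}{\sin2(\theta_j-\theta_k)}.
\]
They also reduce in the same way. For $J\subset\{1,\dots,L\}$, delete the sites $j$ and $j'$ with $j\in J$, and replace $(K,\bar K)$ by $(Y^2K,\bar Y\bar K)$. Let a star mark the quantities of the resulting chains. Then
\begin{equation}
\varphi\Big(\prod_{j\in J}t(\theta_j)\Big)=\varphi_*\Big(\prod_{j\in J}t_*(\theta_j)\Big),\qquad
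\bar\varphi\Big(\prod_{j\in J}\bar t(\theta_j)\Big)=\bar\varphi_*\Big(\prod_{j\in J}\bar t_*(\theta_j)\Big). \label{red}
\end{equation}
Appendix A contains the proofs of (\ref{prod}) and (\ref{red}).

In Case I we also need the limit $z\to\infty$. Put $\kappa=-e^{-i\gamma}$. In this limit $R$ becomes triangular in the auxiliary space, with diagonal $(1,\kappa,\kappa,1)$, and $\bar R$ tends to ${\rm diag}(1,\kappa^2,\kappa^2,1)$. Therefore
\begin{equation}
t(u)\to\kappa^L(x\kappa^{-S}+x^{-1}\kappa^{S}),\qquad
\bar t(u)\to\kappa^L(x\kappa^{-\bar S}+x^{-1}\kappa^{\bar S}), \label{asy}
\end{equation}
where $S=\frac12\sum_j(\sigma_j^z+\sigma_{j'}^z)$ and $\bar S=\sum_j\sigma^z_j$ have integer eigenvalues. Note that $Y^{\otimes2L}=y^{2S}$ and $\bar Y^{\otimes L}=y^{2\bar S}$. Inserting $\kappa^{\pm S}$ into $\varphi$, or $\kappa^{\pm\bar S}$ into $\bar\varphi$, thus amounts to the same substitution $y^2\to\kappa^{\pm1}y^2$.

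\subsection{Trace identity}

These relations imply that, in both cases, for all twists and all $L,m\ge0$,
\begin{equation}
\varphi\big(t(u_1)\cdots t(u_m)\big)=\bar\varphi\big(\bar t(u_1)\cdots\bar t(u_m)\big). \label{trace}
\end{equation}
We argue by induction on $L$. For $L=0$ both sides equal $(\tr K)^m$. For $L\ge1$ we prove, by a second induction on $m$, that
\[
D(J;u_1,\dots,u_m)=\varphi\Big(\prod_{j\in J}t(\theta_j)\prod_{i=1}^mt(u_i)\Big)-\bar\varphi\Big(\prod_{j\in J}\bar t(\theta_j)\prod_{i=1}^m\bar t(u_i)\Big)
\]
vanishes for all subsets $J$ and all twists.

Let $m=0$. If $J$ is empty, then $D=((\tr Y)^2-2)^L-(\tr\bar Y)^L=0$ by (\ref{tw}). Otherwise $D=0$ by (\ref{red}) and by (\ref{trace}) for a shorter chain.

Let $m\ge1$. The function $\phi(u_m)D$ is a polynomial in $z=e^{2iu_m}$ of degree at most $2L$, and it has parity $\varepsilon$ by (\ref{par}). Its coefficient of $z^{2L}$ is zero. In Case II this is forced by the parity. In Case I it follows from (\ref{asy}) and the hypothesis for $m-1$, used with $y^2\to\kappa^{\pm1}y^2$. We now find its zeros.
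\begin{itemize}
\item For $j\notin J$, its value at $u_m=\theta_j$ is a multiple of $D(J\cup\{j\};u_1,\dots,u_{m-1})=0$.
\item For $j\in J$, the function $\phi$ has a simple zero at $u_m=\theta_j-\gamma$. By (\ref{prod}), the value there is a multiple of $\rho_jD(J\setminus\{j\};u_1,\dots,u_{m-1})=0$.
\end{itemize}
Together with their images under $z\to-z$, these are $2L$ distinct zeros. The polynomial therefore vanishes, and (\ref{trace}) is proved. By continuity (\ref{trace}) remains valid when all $\theta_j=0$, provided that no $u_i$ is a pole.

\section{Exact partition function}

Let $\Lambda\subset\Z^2$ be a sublattice of finite index $N$, and let $Z_\Lambda$ be the partition function (\ref{Z}) of the torus $\Z^2/\Lambda$. The vectors with even coordinate sum form a square lattice $\Ev$, whose edges are the diagonals $g_1=(-1,1)$ and $g_2=(1,1)$. We assume that the torus is not bipartite, that is, $\Lambda\not\subset\Ev$. Then $\Lambda$ has a basis
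\begin{equation}
\lambda_1=Lg_1,\qquad\lambda_2=\tfrac12(Mg_2-rg_1),\qquad N=LM, \label{basis}
\end{equation}
with positive integers $L,M,r$, of which $M$ and $r$ are odd. The lattice $\Lambda_0=\Lambda\cap\Ev$ has the basis $\lambda_1,2\lambda_2$, and the torus $\Ev/\Lambda_0$ again has $N$ vertices.

We place a six-vertex model on $\Ev/\Lambda_0$. A configuration $\omega$ orients the edges so that two arrows enter each vertex. The four arrow vectors at a vertex add up to $\pm(4,0)$, $\pm(0,4)$ or $0$, and the respective weights are
\begin{equation}
a=-v_1,\qquad b=-v_2,\qquad c=-v_1-v_2-v_1v_2. \label{abc}
\end{equation}
On the manifold (\ref{AF}), with $Q=4\cos^2\gamma$, they satisfy
\begin{equation}
\Delta=\frac{a^2+b^2-c^2}{2ab}=\frac Q2-1=\cos2\gamma. \label{Delta}
\end{equation}
Let $w(\omega)$ be the product of the $N$ vertex weights, and put $\Zp_\Lambda=\sum_\omega w(\omega)$. Let $\Zt_\Lambda$ be the corresponding sum over antiperiodic configurations. These are the configurations on $\Ev$ which are invariant under translations in $2\Lambda$ and reversed by translations in $\Lambda_0\setminus2\Lambda$.

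The arrow vectors of a periodic configuration add up to a vector $m_1\lambda_1+2m_2\lambda_2$. Here $m_1$ and $m_2$ are the net numbers of arrows through closed cuts of classes $2\lambda_2$ and $\lambda_1$, which cross $M+r$ and $L$ edges. Hence $m_1$ is even and $m_2\equiv L$ modulo 2. We set
\begin{equation}
h(\omega)=\tfrac12m_1\lambda_1+m_2\lambda_2\in\Lambda,\qquad d(\omega)=\gcd(\tfrac12m_1,m_2),
\end{equation}
with $\gcd(0,0)=0$. Our exact solution is the following. \emph{For every non-bipartite torus and all complex $Q,v_1,v_2$ satisfying (\ref{AF}),}
\begin{equation}
Z_\Lambda=(-1)^N\sum_\omega w(\omega)\Big[\cos\big(2\gamma d(\omega)\big)+\frac{Q-1}2(-1)^{d(\omega)}\Big]-\frac{Q-1}2\,\Zt_\Lambda. \label{main}
\end{equation}

To derive it, take all $\theta_j=0$. Let $\tau$ and $\bar\tau$ be the twisted shift operators obtained from $t$ and $\bar t$ by replacing every $R$-matrix with $P$. Regularity gives $t(0)=\tau\cC$ and $\bar t(0)=\bar\tau$. Since $r$ is odd, (\ref{Ct}) yields
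\[
\tau^r=(t(0)\cC)^r=\cC\,t(\pi/2)^{(r+1)/2}\,t(0)^{(r-1)/2}.
\]
A single factor $\cC$ survives, so (\ref{par}) and (\ref{trace}) apply and give
\begin{equation}
\Tr\Big\{Y^{\otimes2L}\tau^r\prod_{i=0}^{M-1}t\big(u+\tfrac{\pi}2 i\big)\Big\}=\varepsilon^{(M+r)/2}\,\Tr\big\{\bar Y^{\otimes L}\bar\tau^r\,\bar t(u)^M\big\}. \label{hom}
\end{equation}

We now read both sides of (\ref{hom}) as sums over configurations. An edge set $A$ on the torus is of one of three types. Either all its clusters are contractible; or one cluster winds in two independent directions; or $p(A)\ge1$ clusters wind along a common primitive vector $\pm h_A\in\Lambda$. Put $\eta(A)=1$ for the second type and $\eta(A)=0$ otherwise, and put $p(A)=0$ for the first two types. Let $Z_0$ and $Z_2$ be the sums of $Q^{k(A)-\eta(A)}v^A$ over the first and the second type, respectively. Write $X^{n_1\lambda_1+n_2\lambda_2}=x^{2n_1}y^{2n_2}$. Appendix B shows that Cases I and II of (\ref{hom}) give, on the whole manifold (\ref{AF}),
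\begin{align}
\sum_AQ^{k(A)-\eta(A)-p(A)}\,v^A\,\big(X^{h_A}+2+X^{-h_A}\big)^{p(A)}&=(-1)^N\sum_\omega w(\omega)X^{h(\omega)},\label{I}\\
Z_0-Z_2&=\Zt_\Lambda.\label{II}
\end{align}
Up to normalization, $Z_0-Z_2$ is the critical polynomial of \cite{JSc}.

Following \cite{DSZ}, apply to (\ref{I}) the linear map $X^{n_1\lambda_1+n_2\lambda_2}\mapsto\cos(\alpha\gcd(n_1,n_2))$. Since $h_A$ is primitive, it sends $(X^{h_A}+2+X^{-h_A})^p$ to $(2+2\cos\alpha)^p$. The choices $\alpha=2\gamma$ and $\alpha=\pi$ give
\begin{align*}
Z_\Lambda-(Q-1)Z_2&=(-1)^N\sum_\omega w(\omega)\cos\big(2\gamma d(\omega)\big),\\
Z_0+Z_2&=(-1)^N\sum_\omega w(\omega)(-1)^{d(\omega)}.
\end{align*}
Eliminating $Z_0$ and $Z_2$ by means of (\ref{II}), we obtain (\ref{main}).

If $N$ is odd, then so are $m_2$ and $d(\omega)$. With $\mu=\pi-2\gamma$, formula (\ref{main}) becomes
\begin{equation}
Z_\Lambda=\sum_\omega w(\omega)\cos\big(\mu d(\omega)\big)+\frac{Q-1}2\big(\Zp_\Lambda-\Zt_\Lambda\big). \label{odd}
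\end{equation}

\section{Results for the thermodynamic limit}

Throughout this section $v_1,v_2<0$ and $0<Q<4$ satisfy (\ref{AF}), and $0<\gamma<\pi/2$. This includes all antiferromagnetic couplings $-1\le v_1,v_2<0$, as well as both isotropic branches $v_1=v_2=-2\pm\sqrt{4-Q}$. Define $u_0\in(0,\pi/2-\gamma)$ by $\sin2u_0/\sin2(u_0+\gamma)=v_1/v_2$. For $|v_1|\ge|v_2|$ put
\begin{equation}
f=\log|v_2|+\int_{-\infty}^{\infty}\frac{\sinh(2\gamma t)\,\sinh(4u_0t)}{2t\,\sinh(\pi t)\,\cosh((\pi-2\gamma)t)}\,dt, \label{f}
\end{equation}
and extend $f$ symmetrically in $v_1,v_2$. This is Baxter's value \cite{Bax82} for the logarithm of the partition function per site. The two integrals of his expression, quoted in Eq.~(22) of \cite{JS}, are combined here into one.

Let $s(\Lambda)$ be the length of a shortest non-zero vector of $\Lambda$. By (\ref{Delta}) we have $|\Delta|<1$. Appendix C shows that $w(\omega)>0$ for periodic configurations, and that
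\begin{equation}
|\Zt_\Lambda|\le\Zp_\Lambda,\qquad\lim_{s(\Lambda)\to\infty}\frac1N\log\Zp_\Lambda=f. \label{six}
\end{equation}
It also provides a number $\delta\in(0,1)$, depending only on $v_1$ and $v_2$, such that for odd $L$
\begin{equation}
|\Zt_\Lambda|\le(1-\delta^L)^M\Zp_\Lambda,\qquad\sum_{d(\omega)\neq1}w(\omega)\le(1-\delta^L)^M\Zp_\Lambda. \label{rare}
\end{equation}

\subsection{Diagonal strips}

In (\ref{odd}), a configuration with $d(\omega)=1$ has the total coefficient $\cos\mu+(Q-1)/2=1/2$, whatever the value of $Q$. Hence (\ref{rare}) gives, for odd $L$,
\begin{equation}
\Big|\frac{Z_\Lambda}{\Zp_\Lambda}-\frac12\Big|\le4(1-\delta^L)^M. \label{half}
\end{equation}
In particular $Z_\Lambda>0$ for large $M$, and the leading term cancels for no value of $Q$. As $M\to\infty$, the quantity $M^{-1}\log\Zp_\Lambda$ converges, uniformly in $r$, to the logarithm of the largest eigenvalue of the six-vertex transfer matrix of width $L$ (Appendix C.1). Together with (\ref{six}), this proves Baxter's formula: \emph{for every $0<Q<4$ and every anisotropy, the tori (\ref{basis}) with arbitrary odd shifts $r$ satisfy}
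\begin{equation}
\lim_{\substack{L\to\infty\\L\ {\rm odd}}}\ \lim_{\substack{M\to\infty\\M\ {\rm odd}}}\frac1{LM}\log Z_\Lambda=f. \label{lim1}
\end{equation}

\subsection{Row-to-row transfer matrix}

In the arrow representation \cite{TL,BKW}, the transfer matrix for a periodic row of $n$ Potts sites is
\begin{equation}
T_n=\prod_{j=1}^n\big(1+\beta^{-1}v_1E_{2j,2j+1}\big)\prod_{j=1}^n\big(v_2+\beta E_{2j-1,2j}\big).
\end{equation}
It acts on $(\Cb^2)^{\otimes2n}$, with $E$ as in Case I and $2n+1\equiv1$. In $\Tr T_n^m$ an edge set $A$ of the torus with $\Lambda=n\Z\times m\Z$ has the coefficient $\beta^{N-|A|}v^A$. Each contractible loop contributes $\beta$ and each other loop contributes $2$, as in Appendix B. By (\ref{euler}), the trace is the left side of (\ref{I}) at $x=y=1$. For odd $n$ we therefore have $\Tr T_n^m=(-1)^m\Zp_\Lambda$ for \emph{all} $m\geq1$.

The spectral radius of any matrix $T$ equals $\limsup_m|\Tr T^m|^{1/m}$. So (\ref{six}) determines the largest modulus ${\rm spr}(T_n)$ of an eigenvalue: \emph{for every $0<Q<4$ and every anisotropy,}
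\begin{equation}
\lim_{\substack{n\to\infty\\n\ {\rm odd}}}\frac1n\log{\rm spr}(T_n)=f. \label{lim2}
\end{equation}

\subsection{Tori of arbitrary shape}

Equations (\ref{main}) and (\ref{six}) give $|Z_\Lambda|\le4\Zp_\Lambda$. Thus, along any sequence of non-bipartite tori with $s(\Lambda)\to\infty$,
\begin{equation}
\limsup\frac1N\log|Z_\Lambda|\le f,\qquad0<Q<4.
\end{equation}
For $1\le Q\le2$ and odd $N$, both terms of (\ref{odd}) are non-negative, and Appendix C.3 gives the matching lower bound. In this range no condition on the shape is needed:
\begin{equation}
\lim_{\substack{s(\Lambda)\to\infty\\N\ {\rm odd}}}\frac1N\log Z_\Lambda=f,\qquad1\le Q\le2. \label{lim3}
\end{equation}
This applies, for example, to the $n\times n$ tori with $n$ odd.

\section{Conclusions}

On a non-bipartite torus, the critical antiferromagnetic Potts model reduces exactly to a homogeneous six-vertex model. The reduction holds because two different chains satisfy the same closed set of relations once the $\Z_2$ generator is inserted in the trace. It proves Baxter's free energy for all $0<Q<4$, for the partition function of odd diagonal strips and for the largest eigenvalue at odd width. On a bipartite torus the generator is absent from the trace, and the states which are not $\Z_2$ symmetric contribute as well. That case remains open, as does the extension of (\ref{lim3}) to general $Q$.

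\appendix
\setcounter{section}{1}\setcounter{equation}{0}
\section*{Appendix A: Operator product identities}

\subsection*{Appendix A.1: Proof of (\ref{fus})}

Moving the permutations to the left, we find
\[
R_{23}(u)R_{13}(u-\gamma)\Pi_{12}=P_{13}\check R_{12}(u)\check R_{23}(u-\gamma)E_{12}.
\]
Expand the right side with $E_{12}^2=\beta E_{12}$ and $E_{12}E_{23}E_{12}=E_{12}$. The coefficient of $P_{13}E_{12}$ is proportional to $\sin(u+\gamma)-\beta\sin u+\sin(u-\gamma)=0$. The coefficient of $P_{13}E_{23}E_{12}$ is $\sin(\gamma-u)/\sin u$. Since $E_{23}(\psi\otimes\xi)=\xi\otimes\psi$ for $\xi\in V$, we have $P_{13}E_{23}E_{12}=\Pi_{12}$. This is the first relation.

For the second one, let $\bar b',\bar c'$ be the weights at $u-\gamma$. The operator $\bar R_{23}(u)\bar R_{13}(u-\gamma)$ maps $|{+-+}\rangle-|{-++}\rangle$ to
\[
(\bar b-\bar c\bar c')|{+-+}\rangle-\bar b'|{-++}\rangle+(\bar c-\bar b\bar c')|{++-}\rangle.
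\]
Here $\bar c=\bar b\bar c'$ and $\bar b-\bar c\bar c'=\bar b'=\sin2(u-\gamma)/\sin2u$. Reversing all spins treats the other basis vector of the image of $\bar\Pi_{12}$.

\subsection*{Appendix A.2: Proof of (\ref{prod})}

For two sites $k,l$ write $R_{kl}=R_{kl}(\theta_k-\theta_l)$, and assign $\theta_0=u$ to the auxiliary space. For disjoint lists of sites $J=(j_1,\dots,j_p)$ and $B=(l_1,\dots,l_q)$ put
\[
R_{jB}=R_{jl_q}\cdots R_{jl_1},\qquad R_{JB}=R_{j_1B}\cdots R_{j_pB},\qquad K_J=\prod_{j\in J}K_j.
\]
Factors on disjoint spaces commute, so $R_{J,B_1B_2}=R_{JB_2}R_{JB_1}$ for a concatenation $B_1B_2$. Unitarity then gives $R_{JB}R_{BJ}=1$.

For an ordering $W$ of all sites let $t^W(u)=\tr_0\{K_0R_{0W}\}$. If $W_2$ arises from $W_1$ by changing adjacent letters $kl$ to $lk$, then (\ref{YBE}) gives $R_{kl}\,t^{W_1}(u)=t^{W_2}(u)R_{kl}$. For any two orderings, let $U(W_2,W_1)$ be the product of such factors along a sequence of interchanges from $W_1$ to $W_2$. By (\ref{YBE}) and (\ref{unit}) it does not depend on the sequence. It conjugates $t^{W_1}$ to $t^{W_2}$ and commutes with $Y^{\otimes2L}$. The same construction applies to $\bar t$.

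It suffices to prove (\ref{prod}) for an ordering $W=jB$. Regularity gives $t^W(\theta_j)=K_jR_{jB}$. Hence, with $\theta_0=\theta_j-\gamma$,
\begin{equation}
t^W(\theta_j)\Res_{u=\theta_j-\gamma}t^W(u)=\sin\gamma\,\tr_0\{K_0K_jR_{jB}R_{0B}\Pi_{0j}\}
=\sin\gamma\prod_{l\in B}\frac{\sin(\gamma-\theta_j+\theta_l)}{\sin(\theta_j-\theta_l)}.
\end{equation}
We have used (\ref{fus}) once for each $l\in B$, and then $K_0K_j\Pi_{0j}=\Pi_{0j}$ and $\tr_0\Pi_{0j}=1$. The site $l=j'$ contributes $-\cos\gamma$. A pair $l=k,k'$ contributes $\sin2(\theta_j-\theta_k-\gamma)/\sin2(\theta_j-\theta_k)$. The result is $\rho_j$.

For $\bar t$ we use the second relation of (\ref{fus}), and $\bar K_0\bar K_j\bar\Pi_{0j}=\bar\Pi_{0j}$, which holds because $\det\bar K=1$. The same calculation then gives $\rho_j$ directly.

\subsection*{Appendix A.3: Proof of (\ref{red})}

For an ordering $W=JB$ we have the product formula (compare \cite{KMT})
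\begin{equation}
\prod_{j\in J}t^W(\theta_j)=K_JR_{JB}. \label{kmt}
\end{equation}
Indeed, write $J=J_1j$. By induction, the product over $J_1$ is $K_{J_1}R_{J_1B}R_{J_1j}$. Regularity gives $t^W(\theta_j)=R_{jJ_1}K_jR_{jB}$, and $R_{J_1j}R_{jJ_1}=1$. The same formula holds for $\bar t$. Taking the trace over the sites of $J$ first, we obtain the factors $\tr_j\{\bar Y_j\bar K_j\bar R_{jB}\}=\bar t_*(\theta_j)$. This proves the second relation of (\ref{red}).

For the first relation, put $\cP_J=\prod_{j\in J}P_{jj'}$ and $\cP=\cP_{\{1,\dots,L\}}$. Let $W'$ be the ordering obtained from $W$ by exchanging primed and unprimed letters. Since $R$ has period $\pi$, we have $\cP R_{kl}\cP=R_{k'l'}$, and so $\cP\,U(W_2,W_1)\cP=U(W_2',W_1')$. For the original ordering $W_0$ we have $\cC=\cP\,U(W_0',W_0)$. Conjugation by $U(W,W_0)$ therefore turns $\cC$ into $\cP\,U(W',W)$.

Choose $W=JJ'B$, where $B$ lists the remaining sites in their original order. Then $\cP\,U(W',W)=\cP_JR_{JJ'}\cC_*$, and (\ref{kmt}) gives
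\[
\varphi\Big(\prod_{j\in J}t(\theta_j)\Big)=\Tr\{Y^{\otimes2L}\cP_JR_{JJ'}\cC_*K_JR_{JB}R_{JJ'}\}=\Tr\{Y^{\otimes2L}\cP_J\cC_*K_JR_{JB}\}.
\]
In the second step we have moved the last factor to the front and used $R_{JJ'}\cP_JR_{JJ'}=\cP_JR_{J'J}R_{JJ'}=\cP_J$. Finally, $\tr_{j'}\{Y_jY_{j'}P_{jj'}\}=Y_j^2$ and $\tr_j\{Y_j^2K_jR_{jB}\}=t_*(\theta_j)$. This proves the first relation.

\setcounter{section}{2}\setcounter{equation}{0}
\section*{Appendix B: Proofs of (\ref{I}) and (\ref{II})}

Take $u$ generic and parametrize (\ref{AF}) by
\begin{equation}
Q=\beta^2,\qquad v_1=-\frac{\beta\sin u}{\sin(u+\gamma)},\qquad v_2=-\frac{\beta\cos(u+\gamma)}{\cos u}. \label{param}
\end{equation}
Substitution into (\ref{abc}) gives $\bar b=a/b$ and $\bar c=c/b$.

\subsection*{Appendix B.1: The left side of (\ref{hom})}

This is a vertex model with columns $j=1,\dots,2L$ and rows $i=1,\dots,M+r$. The matrices $K$ lie on the seam $j=\frac12$, and the matrices $Y$ on the seam $i=\frac12$. We expand each $R$-matrix into two tiles. The tile $P$ joins the left edge to the top edge and the bottom edge to the right edge. The tile $PE$ joins left to bottom and top to right. The last $r$ rows contain only the tile $P$. Contracting them leaves a torus with periods $(2L,0)$ and $(-r,M)$.

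Put the Potts sites at the faces $(j+\frac12,i+\frac12)$ with $i+j$ odd. Take $(-1,1)$ and $(1,1)$ as their first and second unit vectors. The periods then become $\lambda_1$ and $\lambda_2$. Each vertex $(j,i)$ lies on one Potts edge.
\begin{itemize}
\item If $i+j$ is even, the edge has the first direction. The tile $PE$ leaves it uncut and has coefficient $v_1/\beta$.
\item If $i+j$ is odd, the edge has the second direction. The tile $PE$ cuts it and has coefficient $\beta/v_2$.
\end{itemize}
The tile $P$ does the opposite and has coefficient 1. Tilings thus correspond to the sets $A$ of uncut edges, and the coefficient of $A$ is $v_2^{-N}\beta^{N-|A|}v^A$.

The loops of the tiling bound the thickened clusters of $A$. These form a surface with $k(A)$ components, total genus $\eta(A)$ and Euler characteristic $N-|A|$. Exactly $2p(A)$ loops are non-contractible. The number $\ell_c$ of contractible loops therefore satisfies
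\begin{equation}
\beta^{N-|A|+\ell_c}=Q^{k(A)-\eta(A)-p(A)}. \label{euler}
\end{equation}

In Case I, read $+$ as an arrow pointing up or to the right. The sum over spins becomes a sum over orientations of the loops \cite{BKW}. In a tile $PE$, a right turn has weight $e^{i\gamma/2}$ and a left turn has weight $e^{-i\gamma/2}$. These turns are the local extrema of the coordinate sum along the loop. Their signed number is twice the rotation number, so it is $\pm2$ for a contractible loop and $0$ for a non-contractible one. A contractible loop thus has weight $\beta$. A loop of class $n_1\lambda_1+n_2\lambda_2\ne0$ has weight $x^{n_1}y^{n_2}+x^{-n_1}y^{-n_2}$. By (\ref{euler}), the left side of (\ref{hom}) is $v_2^{-N}$ times the left side of (\ref{I}).

In Case II the matrices $K$ and $Y$ are orthogonal. The weight of a loop is then the trace of the ordered product of the matrices $K^{\pm1}$, $Y^{\pm1}$ that it meets on the seams. A non-contractible loop has a primitive class. Its product is $\pm K$, $\pm Y$ or $\pm KY$, and has trace zero. For a contractible loop the product is the commutator $-1$ if the loop surrounds the intersection $(\frac12,\frac12)$ of the seams, and it is $1$ otherwise. The weight is accordingly $-\beta$ or $\beta$.

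The point $(\frac12,\frac12)$ is a site of the dual lattice, and every loop separates a cluster from a dual cluster. The region outside all loops is a dual cluster if $A$ is of the first type, and a cluster if $A$ is of the second type. The number of loops surrounding the point is therefore even for the first type and odd for the second. Hence the left side of (\ref{hom}) is $v_2^{-N}(Z_0-Z_2)$.

\subsection*{Appendix B.2: The right side of (\ref{hom})}

This is a six-vertex model with periods $(L,0)$ and $(-r,M)$. Identify its horizontal and vertical unit vectors with $g_1$ and $g_2$. The torus becomes $\Ev/\Lambda_0$. The entries $1,\bar b,\bar c$ of $\bar R$ belong to vertices with arrow sums $\pm(0,4)$, $\pm(4,0)$ and $0$, so they are the weights (\ref{abc}) divided by $b=-v_2$.

In Case I the seams contribute $x^{m_1}y^{2m_2}=X^{h(\omega)}$. This gives (\ref{I}). In Case II the arrows are reversed along $\lambda_1$ and not along $2\lambda_2$. The right side of (\ref{hom}) is then
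\[
(-1)^{(M+r)/2}\,i^{M+r}\,(-1)^L\,b^{-N}\Zt_\Lambda=v_2^{-N}\Zt_\Lambda,
\]
because $M+r$ is even and $L\equiv N$ modulo 2. This gives (\ref{II}).

After the substitution $Q=-2v_1-2v_2-v_1v_2$, both sides of (\ref{I}) and (\ref{II}) are polynomials in $v_1,v_2$. In each case we have shown that they agree at infinitely many points on each of infinitely many irreducible conics $Q={\rm const}$. Hence they agree identically.

\setcounter{section}{3}\setcounter{equation}{0}
\section*{Appendix C: Estimates for the six-vertex model}

In a periodic configuration the two kinds of $c$-vertices alternate along each closed lattice line, so they occur equally often. Replacing $c$ by $|c|$ thus leaves $w(\omega)$ unchanged, and it does not decrease $|\Zt_\Lambda|$. Only upper bounds on $|\Zt_\Lambda|$ are needed, so we may assume $c>0$. Since $|\Delta|<1$, the numbers $a,b,c$ satisfy the strict triangle inequalities.

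We use the well-known expansion into crossing loops (see for example \cite{CLL}). The four edges at a vertex can be paired in three ways. Each arrow configuration at the vertex is compatible with exactly two pairings, in the sense that incoming arrows are paired with outgoing ones. Give the straight pairing the weight $(a+b-c)/2$. Give the weight $(a+c-b)/2$ to the other pairing compatible with an $a$-vertex, and $(b+c-a)/2$ to the third. The compatible weights then add up to the vertex weight.

A choice $\sigma$ of pairings at all vertices has a product weight $W(\sigma)>0$ and forms $\ell(\sigma)$ loops, and
\begin{equation}
\Zp_\Lambda=\sum_\sigma W(\sigma)\,2^{\ell(\sigma)}.
\end{equation}
Let $\mathbb P$ be the probability measure proportional to $W(\sigma)2^{\ell(\sigma)}$. Orienting the loops uniformly at random produces $\omega$ with probability $w(\omega)/\Zp_\Lambda$. A loop has two antiperiodic orientations if its class lies in $2\Lambda$, and none otherwise. Therefore
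\begin{equation}
\Zt_\Lambda/\Zp_\Lambda=\mathbb P(\text{all loops have classes in }2\Lambda)\le1. \label{prob}
\end{equation}
Changing one pairing changes $\ell$ by at most one. So there is a $\delta>0$, depending only on $a,b,c$, with the following property: given the pairings at all other vertices, each pairing at a vertex has probability at least $\delta$.

\subsection*{Appendix C.1: Proof of (\ref{six})}

The inequality is contained in (\ref{prob}). For the limit we compare with free boundaries, in the spirit of \cite{BKuW}. Here $\Lambda_0$ may be any sublattice of $\Ev$ of index $N$ whose non-zero vectors have length at least $s$. A reduced basis of $\Lambda_0$ has lengths $O(N/s)$. For fixed $k$ and $s\to\infty$, disjoint $k\times k$ squares in its fundamental parallelogram therefore cover all but $o(N)$ vertices.

Let $F_k$ be the partition function of one square with free arrows on its $4k$ outer edges. Dropping the matching conditions between squares gives an upper bound on $\Zp$. Each pairing of a square has $2k$ open strands, so counting only the loops inside the squares gives a lower bound. Thus
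\[
(2^{-2k}F_k)^{N/k^2}e^{-o(N)}\le\Zp\le F_k^{N/k^2}e^{o(N)}.
\]
Letting $k\to\infty$, we see that $N^{-1}\log\Zp$ has a limit as $s\to\infty$.

The limit can be evaluated on rectangular tori, where we use Theorem 1 of \cite{DKKMT}. It states that for $a\ge b>0$ and $a:b:c=\sin\lambda:\sin(\mu-\lambda):\sin\mu$ with $0<\lambda<\mu<\pi$, the limit on rectangular tori of even width equals
\[
\log b+\int_{-\infty}^\infty\frac{\sinh(2\lambda t)\,\sinh((\pi-\mu)t)}{2t\,\cosh(\mu t)\,\sinh(\pi t)}\,dt.
\]
With $\lambda=2u_0$ and $\mu=\pi-2\gamma$ this is (\ref{f}). A reflection of the lattice exchanges $a$ and $b$, and covers the case $a<b$.

Now fix $L$ and cut the torus (\ref{basis}) between two rows. The resulting cylinder has $L$ open strands, so its partition function with free ends lies between $\Zp_\Lambda$ and $2^L\Zp_\Lambda$. That partition function is the sum of the entries of the $M$-th power of the non-negative six-vertex transfer matrix. Hence $(\Zp_\Lambda)^{1/M}$ tends to the largest eigenvalue, uniformly in $r$, as used in section 6.1.

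\subsection*{Appendix C.2: Proof of (\ref{rare})}

The torus $\Ev/\Lambda_0$ consists of $M$ rows of $L$ vertices in the direction $g_1$. A prescribed pattern of pairings occurs in a given row with conditional probability at least $\delta^L$. It is thus absent from all rows with probability at most $(1-\delta^L)^M$.

If all pairings in a row are straight, the row is a loop of class $\lambda_1\notin2\Lambda$. By (\ref{prob}), this gives the first inequality. For the second, let the two non-crossing pairings alternate along a row. Since $L$ is odd, exactly one pair of cyclic neighbours carries the same pairing. Exactly one strand then passes through the row, and the others turn back. For every orientation we have $m_2=\pm1$, and hence $d(\omega)=1$.

\subsection*{Appendix C.3: Proof of (\ref{lim3})}

Let $N$ be odd and $1\le Q<2$. Put $\nu=2\cos\mu=2-Q>0$, so that $c^2=a^2+b^2+\nu ab$. We use the expansion of \cite{BKW}. Only the two non-crossing pairings occur, with weights $a$ and $b$, and an oriented loop receives $e^{\pm i\mu/4}$ at each turn. The two kinds of $c$-vertices get the weights $ae^{\pm i\mu/2}+be^{\mp i\mu/2}$, whose product is $c^2$. The expansion therefore reproduces $w(\omega)$.

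Let $W'(\sigma)>0$ be the product of the weights $a$ and $b$. Let $\ell_c$ and $\ell_n$ be the numbers of contractible and non-contractible loops. Since $m_2$ is odd, $d(\omega)=\gcd(m_1,m_2)$. This is the absolute value of the sum of the orientations $\pm1$ of the non-contractible loops, which are all parallel. Summing over orientations, we get
\begin{equation}
\Zp_\Lambda=\sum_\sigma W'(\sigma)\nu^{\ell_c}2^{\ell_n},\qquad\sum_\omega w(\omega)\cos\big(\mu d(\omega)\big)=\sum_\sigma W'(\sigma)\nu^{\ell_c}\nu^{\ell_n}.
\end{equation}
There are $2N$ edges, and a non-contractible loop uses at least $s(\Lambda)/\sqrt2$ of them. So $\ell_n\le3N/s(\Lambda)$. The last term of (\ref{odd}) is non-negative by (\ref{six}), and consequently
\[
Z_\Lambda\ge(\nu/2)^{3N/s(\Lambda)}\,\Zp_\Lambda .
\]

For $Q=2$ we have $\mu=\pi/2$, and the first term of (\ref{odd}) vanishes. By (\ref{prob}),
\[
Z_\Lambda\ge\tfrac12\,\Zp_\Lambda\;\mathbb P(\text{some loop has a class outside }2\Lambda).
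\]
One vector of a reduced basis of $\Lambda_0$ lies outside $2\Lambda$. A shortest closed path with class outside $2\Lambda$ is therefore a simple cycle of length $O(N/s(\Lambda))$. It is a loop of $\sigma$ with probability at least $\delta^{O(N/s(\Lambda))}$.

In both cases $e^{-o(N)}\Zp_\Lambda\le Z_\Lambda\le4\Zp_\Lambda$, and (\ref{lim3}) follows from (\ref{six}).

\setcounter{section}{4}\setcounter{equation}{0}
\section*{Appendix D: Checks of (\ref{main}) on small tori}

On the manifold (\ref{AF}) we have $Q=a+b+c$. For $\Lambda=\Z^2$, definition (\ref{Z}) gives $Z_\Lambda=Q(1-c)$. On the other side $\Zp_\Lambda=2a+2b$, every configuration has $d=1$, and $\Zt_\Lambda=2c$. Formula (\ref{odd}) gives $a+b-(Q-1)c=Q(1-c)$.

For $\Lambda=3\Z^2$, $Q=3$ and $v_1=v_2=-1$, we have $a=b=c=1$ and $\mu=2\pi/3$. There are $148$ periodic configurations, of which $144$ have $d=1$ and $4$ have $d=3$. There are $68$ antiperiodic configurations. Formula (\ref{odd}) gives $-72+4+(148-68)=12$. This is the number of proper three-colourings of the $3\times3$ torus, which are the Latin squares of order three.

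\end{document}
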